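\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{booktabs}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\sm}{\setminus}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title{Spare paths, non-zero $A$-paths and\\ linear Erd\H os-P\'osa bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let the edges of a graph be labelled by an abelian group. We prove that there are either $k$ disjoint $A$-paths whose labels have non-zero sum, or at most $68(k-1)$ vertices that meet all such paths. This replaces the bound $O(k^4)$ of Wollan by one of optimal order. We also disprove a conjecture of Bruhn, Heinlein and Joos on even $A$-paths, and we obtain a linear half-integral Erd\H os-P\'osa theorem for non-zero $A$--$B$-paths in directed group labellings.
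\end{abstract}

\section{Introduction}

How many vertices does it take to certify that a graph has no $k$ disjoint paths of a given kind? Let $A$ be a set of vertices, the \emph{terminals}. An \emph{$A$-path} joins two distinct terminals and has no terminal in its interior. Gallai~\cite{Gal61} proved that a graph without $k$ disjoint $A$-paths has a \emph{hitting set} for them, a vertex set that meets them all, of size at most $2k-2$. (Graphs are finite and may have parallel edges, and ``disjoint'' means ``vertex-disjoint''.)

Constraints on the paths are commonly expressed by labelling the edges with elements of a group~$\Gamma$. In a \emph{directed labelling} every edge has an orientation and a label. The weight of a path is the product of its labels, where a label is inverted if its edge is traversed backwards. A path is \emph{non-zero} if its weight is not the identity. In this model Gallai's bound survives unchanged.

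\begin{theorem}[Chudnovsky et al.~\cite{CGGGLS06}]\label{dirthm}
Let $G$ be a graph with a directed labelling by any group, let $A\subseteq V(G)$ and $k\geq 1$. Then $G$ has $k$ disjoint non-zero $A$-paths, or a set of at most $2k-2$ vertices meets every non-zero $A$-path.
\end{theorem}

Directed labellings can express the parity of the length of a path, but not its residue modulo~$3$. For this one needs \emph{undirected labellings}. Here $\Gamma$ is abelian, and the weight $\gamma(P)$ of a path $P$ is the sum of the labels of its edges. Wollan~\cite{Wol10} showed that non-zero $A$-paths have the Erd\H os-P\'osa property in this model too, with a hitting set of size $O(k^4)$. His theorem has become a basic tool for packing cycles under modularity constraints; see for instance~\cite{GHKKO24,TY23}.

Bruhn, Heinlein and Joos~\cite{BHJ18} drew attention to the difference between the two bounds. They obtained linear bounds for several kinds of $A$-paths, among them the even ones, by means of a \emph{frame}: a maximal subcubic forest from which either the disjoint paths or the hitting set can be read off. To our knowledge, Wollan's bound itself has not been improved. Our main result is that it can be made linear, with a constant that does not depend on the group.

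\begin{theorem}\label{mainthm}
Let $G$ be a graph with an undirected labelling by an abelian group, let $A\subseteq V(G)$ and $k\geq 1$. Then $G$ has $k$ disjoint non-zero $A$-paths, or a set of at most $68(k-1)$ vertices meets every non-zero $A$-path.
\end{theorem}

The excluded weight need not be zero. Given $g\in\Gamma$, embed $\Gamma$ in a divisible abelian group, pick $h$ with $2h=g$, and subtract $h$ from the label of each edge once for each of its ends in~$A$. The $A$-paths whose weight was different from $g$ become the non-zero ones. In particular:

\begin{corollary}\label{modcor}
For all integers $d$, $m\geq 2$ and $k\geq 1$, every graph has $k$ disjoint $A$-paths of length $\not\equiv d\pmod m$, or a set of at most $68(k-1)$ vertices that meets all such paths.
\end{corollary}

Even $A$-paths are thus a special case of Theorem~\ref{mainthm}. For these, Bruhn, Heinlein and Joos proved the bound $10k$ and conjectured that $3k-3$ vertices always suffice. The conjecture is false for every $k\geq 2$.

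\begin{theorem}\label{eventhm}
Every graph without $k$ disjoint even $A$-paths has a hitting set for even $A$-paths of size at most $5k-5$. For every $k$ there is such a graph, which is planar, in which every hitting set has size at least $4k-4$.
\end{theorem}

Hence the best constant in Theorem~\ref{mainthm} is at least~$4$. We do not determine it.

Finally we consider paths between two sets. For disjoint sets $A$ and $B$, an \emph{$A$--$B$-path} has one end in each set and no inner vertex in $A\cup B$. Neither odd nor even $A$--$B$-paths have the Erd\H os-P\'osa property~\cite{BHJ18}. Chekan et al.~\cite{CGH24} showed that the property returns if every vertex may be used twice. They proved this for non-zero $A$--$B$-paths in directed labellings by a finite group, with a bound that depends on the group. Kwon and Yoo~\cite{KY26} proved a related half-integral theorem for undirected labellings by finite abelian groups. We give a short proof of a linear bound for directed labellings by arbitrary groups.

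\begin{theorem}\label{ABthm}
Let $G$ be a graph with a directed labelling by any group, let $A,B\subseteq V(G)$ be disjoint and $k\geq 1$. Then $G$ has $k$ non-zero $A$--$B$-paths such that each vertex lies in at most two of them, or a set of at most $12(k-1)$ vertices meets every non-zero $A$--$B$-path.
\end{theorem}

The obstacle to a frame argument for Theorem~\ref{mainthm} is that a frame may be very large while all its $A$-paths have weight zero. We therefore keep only small trees that contain a non-zero path \emph{however} they are linked to~$A$. A new tree of this kind may cut through the paths that link the old ones. In Section~\ref{sparesec} we show that deleting a linear number of vertices creates enough spare paths to repair the damage. In Section~\ref{mainsec} we use this to reduce Theorem~\ref{mainthm} to Theorem~\ref{dirthm}. Theorems~\ref{eventhm} and~\ref{ABthm} are proved in Sections~\ref{evensec} and~\ref{ABsec}.

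Some ingredients are borrowed. The extremal choice of the trees follows the frame technique of Simonovits~\cite{Sim67}, as adapted to $A$-paths in~\cite{BHJ18}. Minimum separators closest to a given set are a standard device in parameterised algorithms~\cite{KW20,Mar06}. The special role of elements of order two in undirected labellings is familiar from~\cite{TY23,Wol10}. Apart from Menger's theorem, the only result that our proofs quote is Theorem~\ref{dirthm}.

\section{Spare paths}\label{sparesec}

In this section $D$ is a digraph, and all paths are directed. Let $A$ be a set of vertices of in-degree~$0$, and let $I$ be a set of vertices of out-degree~$0$ that is disjoint from~$A$. For a subdigraph $F$ and $I'\subseteq I$, let $r(F,I')$ be the largest number of disjoint paths in $F$ from $A$ to~$I'$. A set \emph{separates} $A$ from another set if it meets every path from $A$ to that set, trivial paths included. A vertex set $J$ is \emph{accessible} if each of its vertices can be reached from $A\cap J$ by a path in $D[J]$.

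The following lemma provides paths of which any $t$ can be given up at no cost.

\begin{lemma}\label{sparelem}
For every integer $t\geq 0$ there are a set $Y$ of at most $2^t|I|$ vertices that separates $A$ from $I$, and a set $\cL$ of disjoint paths in $D-Y$ that start in~$A$, with the following property. If $s\geq 0$, and if $J$ is an accessible set that avoids $Y$ and meets at most $t+s$ paths of $\cL$, then
\[
r(D-J,I')\geq r(D,I')-s\quad\text{for every }I'\subseteq I.
\]
\end{lemma}

\begin{proof}
We use induction on~$t$. Let $Z$ be a smallest set that separates $A$ from~$I$, and let $R$ be the set of vertices that can be reached from $A$ in $D-Z$. Among the smallest separators, choose $Z$ so that $R$ is minimal. Note that $|Z|\leq|I|$ and $R\cap I=\emptyset$.

We will find a set $Y$ with $|Y|\leq 2^t|Z|$ that separates $A$ from~$Z$, and paths $\cL$, such that for all $s$ and $J$ as in the lemma the following holds.
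\begin{equation}\label{reach}
\begin{minipage}[c]{0.85\textwidth}\em
For every $Z_1\subseteq Z$, all but at most $s$ vertices of $Z_1$ can be reached from $A$ by disjoint paths in $D-J$ that lie in $R$ except for their last vertices.
\end{minipage}
\end{equation}
This suffices. Indeed, $Y$ then separates $A$ from $I$, and $J\subseteq R$ because $J$ is accessible and avoids~$Y$. Take $r(D,I')$ disjoint paths from $A$ to $I'$, and keep of each the segment that begins at its last vertex in~$Z$. These segments avoid $R$, since $Z$ separates $A$ from~$I$. Apply~\eqref{reach} to the set of their first vertices and concatenate.

If $t=0$, put $Y=Z$. By Menger's theorem there are $|Z|$ disjoint paths from $A$ to~$I$, each with exactly one vertex in~$Z$. Let $\cL$ consist of their non-empty initial segments strictly before~$Z$. Then~\eqref{reach} holds.

Now let $t\geq 1$. Obtain $D'$ from $D[R]$ by adding two \emph{copies} $z',z''$ of each $z\in Z\sm A$. Each copy receives an arc from every in-neighbour of $z$ in~$R$ and has no outgoing arc. For $U\subseteq Z\sm A$, write $U^*$ for the set of the $2|U|$ copies of its vertices. We claim that
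\begin{equation}\label{surplus}
r(D',U^*)\geq |U|+1\quad\text{for every non-empty }U\subseteq Z\sm A.
\end{equation}
Otherwise a set $W$ with $|W|\leq |U|$ separates $A\cap R$ from $U^*$ in~$D'$. Let $U_0$ be the set of those vertices of $U$ that have a copy outside~$W$. Then
\[
Z'=(Z\sm U_0)\cup(W\cap R)
\]
separates $A$ from $Z$ in $D$, as one sees by following a path up to its first vertex in~$Z$. From $|W\cap R|\leq |U|-2|U\sm U_0|$ we get $|Z'|\leq |Z|-|U\sm U_0|$. As $Z$ is a smallest separator, it follows that $U_0=U$, that $|Z'|=|Z|$, and that $W\cap R\neq\emptyset$. But all vertices that can be reached from $A$ in $D-Z'$ lie in $R\sm W$, contrary to the choice of~$Z$. This proves~\eqref{surplus}.

Apply the induction hypothesis with $t-1$ to $D'$, $A\cap R$ and $(Z\sm A)^*$, and let $Y'$ and $\cL$ be the outcome. Let $Y$ consist of $Z\cap A$, of $Y'\cap R$, and of all vertices of $Z$ that have a copy in~$Y'$. Then $Y$ separates $A$ from $Z$, and
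\[
|Y|\leq |Z\cap A|+2^{t-1}\cdot 2|Z\sm A|\leq 2^t|Z|.
\]
As $Y'$ separates $A\cap R$ from the copies, the paths of $\cL$ lie in $R\sm Y$.

Let $s$ and $J$ be as in the lemma. Then $J\subseteq R$, so $J$ is accessible in $D'$ and avoids~$Y'$. It meets at most $(t-1)+(s+1)$ paths of~$\cL$. The induction hypothesis and~\eqref{surplus} therefore give
\begin{equation}\label{left}
r(D'-J,U^*)\geq |U|-s\quad\text{for every }U\subseteq Z\sm A.
\end{equation}
To prove~\eqref{reach} we may assume that $Z_1\cap A=\emptyset$, since the vertices of $Z\cap A$ are reached by trivial paths. Suppose that $W$ separates $A\cap R$ from $\{z':z\in Z_1\}$ in $D'-J$, and put $U=\{z\in Z_1:z'\notin W\}$. Then $W\cap R$ separates $A\cap R$ from all of $U^*$ in $D'-J$. By~\eqref{left},
\[
|W|\geq |Z_1\sm U|+|W\cap R|\geq |Z_1|-s,
\]
and Menger's theorem yields~\eqref{reach}.
\end{proof}

\section{Non-zero $A$-paths}\label{mainsec}

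Fix a graph $G$, a terminal set $A$ and an undirected labelling $\gamma$ by an abelian group~$\Gamma$. Let
\[
\Gamma_2=\{g\in\Gamma:2g=0\}.
\]
We call a path \emph{charged} if its weight lies outside the subgroup~$\Gamma_2$. If all labels lie in $\Gamma_2$, then directed and undirected labellings are the same thing, and Theorem~\ref{dirthm} applies. Our aim is to reach essentially this situation by deleting few vertices.

A \emph{leg} at a vertex $v\notin A$ is a path from $v$ to $A$ with only its last vertex in~$A$. A \emph{tripod} with \emph{centre} $v$ is the union of three legs at $v$ that pairwise meet only in~$v$. A \emph{brace} is a tree that consists of
\begin{itemize}
\item a charged path without inner vertices in $A$, the \emph{bar}; and
\item two legs at each end of the bar that does not lie in~$A$,
\end{itemize}
where these paths are disjoint except for the ends of the bar. Thus a brace is a charged $A$-path, a tripod with a charged leg, or a tree with four leaves whose middle segment is charged. Nothing is required of the weights of the legs, so they may be exchanged freely.

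\begin{lemma}\label{bracelem}
Let $T$ be a brace.
\begin{enumerate}
\item[\rm(i)] $T$ contains a non-zero $A$-path.
\item[\rm(ii)] If $M$ is a leg at an inner vertex $v$ of the bar that meets $T$ only in~$v$, then $T\cup M$ contains a brace with a shorter bar.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A charged $A$-path is non-zero. If the legs of a tripod have weights $a,b,c$ and its three $A$-paths have weight zero, then $2a=(a+b)+(a+c)-(b+c)=0$. So every tripod with a charged leg contains a non-zero $A$-path. Finally, let the bar $P$ have two ends $u,w\notin A$, and let $N$ be one of the legs at~$w$. Then $N$ is a leg of a tripod in $T$ with centre~$w$, and $P\cup N$ is a leg of a tripod in $T$ with centre~$u$. As $P$ is charged, so is one of $N$ and $P\cup N$.

(ii) Let the bar $P$ have ends $u$ and $w$. One of $uPv$ and $vPw$ is charged, say $uPv$. Take it as the new bar, and keep the legs at~$u$, if there are any. One leg at $v$ is $M$. The other is $vPw$, extended by a leg at $w$ if $w\notin A$.
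\end{proof}

\begin{lemma}\label{hitlem}
If $G$ has no $k$ disjoint braces, then a set of at most $66(k-1)$ vertices meets every brace.
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_q$ be disjoint braces with $q$ as large as possible. Subject to this, let the total length of their bars be as small as possible. Let $H$ be obtained from $G$ by deleting all vertices of these bars.

Form a digraph $D$ from $H$ by replacing each edge by two opposite arcs and then deleting all arcs that enter~$A$. For each end $u\notin A$ of one of the bars, add two new vertices, each with an arc from every neighbour of $u$ in~$H$. Let $I$ be the set of new vertices, so $|I|\leq 4q$. The legs of $T_1,\dots,T_q$ show that $r(D,I)=|I|$. Conversely, any $|I|$ disjoint paths from $A$ to $I$ complete the bars to $q$ disjoint braces.

Apply Lemma~\ref{sparelem} to $D$, $A\cap V(H)$ and $I$ with $t=4$. We obtain a set $Y$ with $|Y|\leq 64q$ and a set $\cL$ of disjoint paths. These are paths in $H-Y$, and each meets $A$ precisely in its first vertex. The vertex set of a connected subgraph of $H$ that meets $A$ is accessible in~$D$. So the lemma with $s=0$ gives:
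\begin{equation}\label{relink}
\begin{minipage}[c]{0.85\textwidth}\em
If a connected subgraph $J$ of $H-Y$ meets $A$ and meets at most four paths of $\cL$, then the bars of $T_1,\dots,T_q$ can be completed to $q$ disjoint braces that avoid~$J$.
\end{minipage}
\end{equation}
Let $X$ consist of $Y\cap V(H)$ and the ends of the bars. Then $|X|\leq 66q\leq 66(k-1)$.

We first show that no path in $G-X$ leads from $A$ to one of the bars. Suppose otherwise, and take a shortest such path. It is a leg $M$ at an inner vertex $v$ of a bar, and $M-v$ lies in $H-Y$. If $M$ meets a path of $\cL$, follow $M$ from $v$ to the first vertex on such a path, and then follow that path back to~$A$. We may therefore assume that $M-v$ meets at most one path of~$\cL$. By~\eqref{relink} the bars can be completed to disjoint braces that avoid $M-v$. Now Lemma~\ref{bracelem}(ii) shortens one of the bars, contrary to their choice.

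Suppose that $G-X$ contains a brace. It is connected and meets~$A$, so by the previous paragraph it lies in $H-Y$. Among all braces in $H-Y$, choose $T$ with a shortest bar. Subject to this, let $T$ have as few edges as possible outside the paths of~$\cL$.

We claim that every $L\in\cL$ that meets $T$ starts in a terminal of~$T$. If not, let $v$ be the first vertex of $L$ in~$T$. Then $v\notin A$, and the initial segment $L'$ of $L$ up to $v$ is a leg at $v$ that meets $T$ only in~$v$. By Lemma~\ref{bracelem}(ii), $v$ is not an inner vertex of the bar of~$T$. Hence $v$ lies on a leg of~$T$. Let $M'$ be the part of this leg between $v$ and~$A$. If all edges of $M'$ belonged to paths of $\cL$, then $M'\subseteq L$, and the terminal of $M'$ would be the first vertex of~$L$, which is not in~$T$. Thus replacing $M'$ by $L'$ gives a brace in $H-Y$ with the same bar and fewer edges outside the paths of~$\cL$. This contradiction proves the claim.

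A brace has at most four terminals, so $T$ meets at most four paths of~$\cL$. By~\eqref{relink} there are $q+1$ disjoint braces, contrary to the choice of~$q$.
\end{proof}

A graph without braces may still have many labels outside~$\Gamma_2$. However, these are hidden behind separators of size at most two.

\begin{lemma}\label{nobracelem}
If $G$ contains no brace, then $G$ has $k$ disjoint non-zero $A$-paths, or a set of at most $2k-2$ vertices meets every non-zero $A$-path.
\end{lemma}

\begin{proof}
By assumption, no $A$-path and no leg of a tripod is charged. Let $N$ consist of $A$ and all centres of tripods. We first prove:
\begin{equation}\label{torsion}
\emph{Every subpath of an $A$-path with both ends in $N$ has weight in $\Gamma_2$.}
\end{equation}
It is enough to consider an $A$-path $P$ through the centre $y$ of a tripod~$F$, and to show that neither of the two parts into which $y$ divides $P$ is charged. Suppose this fails, and choose a counterexample $P$ with as few edges outside $F$ as possible.

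Some terminal $a$ of $F$ is not an end of~$P$. Follow the leg of $F$ from $a$ to its first vertex $v$ on~$P$, and call this segment~$M$. Then $P\cup M$ is a tripod with centre~$v$, and none of its legs is charged. In particular $v\neq y$. Let $M'$ be the part of $P$ that leads from $v$ to $A$ and avoids~$y$. It has an edge outside~$F$, because the only path in $F-y$ from $v$ to $A$ ends in~$a$. As $\gamma(M),\gamma(M')\in\Gamma_2$, replacing $M'$ by $M$ gives a counterexample with fewer edges outside~$F$. This proves~\eqref{torsion}.

Next we show:
\begin{equation}\label{twonbs}
\emph{Every component of $G-N$ has at most two neighbours in $N$.}
\end{equation}
Otherwise the component contains a vertex $v$ with three paths to distinct vertices of~$N$ that pairwise meet only in~$v$. Since $v$ is not the centre of a tripod, Menger's theorem provides a set $W\not\ni v$ of at most two vertices that separates $v$ from~$A$. One of the three paths avoids~$W$. Its end $u\in N$ cannot be a terminal, so $u$ is the centre of a tripod. One leg of this tripod avoids $W$ as well, and then $W$ does not separate $v$ from~$A$. This proves~\eqref{twonbs}.

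Define a graph $G'$ with vertex set $N$ as follows. For every $N$-path $Q$ in $G$ that is contained in some $A$-path, put an edge with label $\gamma(Q)$ between the ends of~$Q$. Every $A$-path of $G$ gives an $A$-path of $G'$ with the same weight and the same vertices in~$N$. By~\eqref{twonbs}, two $N$-paths that share an inner vertex have the same ends. Hence disjoint $A$-paths of $G'$ give disjoint $A$-paths of $G$ with the same weights.

By~\eqref{torsion}, every label of $G'$ is its own inverse. We may thus orient the edges of $G'$ arbitrarily and apply Theorem~\ref{dirthm}. Either outcome carries over to~$G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Assume that $G$ has no $k$ disjoint non-zero $A$-paths. By Lemma~\ref{bracelem}(i) it has no $k$ disjoint braces. Lemma~\ref{hitlem} yields a set $X$ of at most $66(k-1)$ vertices such that $G-X$ contains no brace. By Lemma~\ref{nobracelem}, another $2(k-1)$ vertices meet all non-zero $A$-paths of $G-X$.
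\end{proof}

\section{Even $A$-paths}\label{evensec}

Two of the three legs of a tripod have the same parity, so every tripod contains an even $A$-path. This allows a much simpler argument than for general labellings.

\begin{proof}[Proof of the upper bound in Theorem~\ref{eventhm}]
Let $\cP$ be a largest set of disjoint even $A$-paths, and let $q=|\cP|\leq k-1$. Let $E$ be the set of ends and $U$ the set of inner vertices of the paths in~$\cP$.

Suppose that $G-E$ contains more than $3q$ disjoint paths from $A\sm E$ to~$U$. We may take them to have no inner vertices in $A\cup U$. Four of them end on the same path $P\in\cP$. The first two along $P$ form a tripod with an initial segment of~$P$. The last two form a tripod with a final segment of~$P$. These tripods are disjoint from each other and from the other paths of~$\cP$, which contradicts the choice of~$\cP$.

Hence a set $S$ of at most $3q$ vertices separates $A\sm E$ from $U$ in $G-E$. Every even $A$-path meets $E\cup U$, by the choice of~$\cP$, and therefore meets $E\cup S$. This set has size at most~$5q$.
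\end{proof}

For the lower bound, let $G_0$ be the graph in Figure~\ref{pentfig}. With indices modulo~$5$, it consists of the cycle $v_1v_2v_3v_4v_5$, the paths $v_ip_is_iv_{i+1}$, and five terminals $a_i$, where $a_i$ is adjacent to $s_{i-1}$ and~$p_i$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[vx/.style={thick,circle,inner sep=0cm,minimum size=2mm,fill=white,draw=black}]
\foreach \i in {0,...,4}{
  \draw[very thick] (90-72*\i:1) -- (18-72*\i:1);
  \draw[very thick] (90-72*\i:1) -- (72-72*\i:1.9) -- (36-72*\i:1.9) -- (18-72*\i:1);
  \draw[very thick] (108-72*\i:1.9) -- (90-72*\i:2.6) -- (72-72*\i:1.9);
}
\foreach \i in {0,...,4}{
  \node[vx] at (90-72*\i:1){};
  \node[vx] at (72-72*\i:1.9){};
  \node[vx] at (36-72*\i:1.9){};
  \node[vx,fill=black!50] at (90-72*\i:2.6){};
}
\node at (90:0.62){$v_1$};
\node at (18:0.62){$v_2$};
\node at (90:2.95){$a_1$};
\node at (18:3.0){$a_2$};
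\node at (68:2.25){$p_1$};
\node at (40:2.25){$s_1$};
\end{tikzpicture}
\caption{The graph $G_0$, with the terminals in grey}\label{pentfig}
\end{figure}

\begin{lemma}\label{pentlem}
The graph $G_0$ has no two disjoint even $A$-paths, and no three vertices meet all its even $A$-paths.
\end{lemma}

\begin{proof}
Draw the cycle $C=a_1a_2a_3a_4a_5$ around~$G_0$. Inside $C$, every face other than the central pentagon is then bounded by a $4$-cycle. An $A$-path $P$ of $G_0$ divides the closed disc bounded by $C$ into two closed discs. Let $\Delta_P$ be the one that does not contain the central face, and let $C_P$ be the subpath of $C$ on its boundary. All faces in $\Delta_P$ are even, so $P$ and $C_P$ have the same parity. If $P$ is even, then $C_P$ has at least three vertices.

If $a_i$ is an inner vertex of $C_P$, then $P$ contains~$v_i$. This is because some curve from $a_i$ to the central face meets the graph only in $a_i$ and~$v_i$.

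Now suppose that $P$ and $Q$ are disjoint even $A$-paths. Then $\Delta_P$ and $\Delta_Q$ are disjoint or nested. They are not disjoint, as $C$ has only five vertices. But if they are nested, then $C_P$ and $C_Q$ have a common inner vertex~$a_i$, and both paths contain~$v_i$. This proves the first assertion.

For the second, consider the even paths
\begin{align*}
S_i&=a_{i-1}p_{i-1}s_{i-1}v_ip_is_ia_{i+1},\\
S_i'&=a_{i+1}p_{i+1}s_{i+1}v_{i+2}v_{i+3}v_{i+4}p_{i+4}s_{i+4}a_i.
\end{align*}
Let $X$ be a set of three vertices, of which $u$ are not terminals. Any two terminals are joined by one of the paths above, so $X$ is not a hitting set if $u=0$. Each $v_i$ lies on one of $S_1,\dots,S_5$, and every other vertex lies on two. So $X$ misses one of these paths if it contains two of the vertices~$v_i$.

It remains to treat the case that $u\geq 1$ and that $X$ contains at most one~$v_i$. The vertices $v_i\notin X$ then lie in one component $K$ of $G_0-A-X$. If $X$ contains no~$v_i$, then exactly $u$ of the vertices $p_j,s_j$ lie outside~$K$. If it contains one, then at most $2(u-1)$ of them do. Each terminal has two neighbours, and no two terminals share a neighbour. In both cases, therefore, at most $u-1$ terminals have no neighbour in~$K$. At least $5-(3-u)-(u-1)=3$ terminals lie outside $X$ and have a neighbour in~$K$. Thus $G_0-X$ contains a tripod, and with it an even $A$-path.
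\end{proof}

The disjoint union of $k-1$ copies of $G_0$ completes the proof of Theorem~\ref{eventhm}.

Give each edge of $G_0$ the label $2-j\in\mathbb Z_4$, where $j$ is the number of its ends in~$A$. Then the non-zero $A$-paths are exactly the even ones. So the same graphs require $4k-4$ vertices in Theorem~\ref{mainthm}, twice as many as any directed labelling does. We know of no example that needs more.

\begin{problem}
Does Theorem~\ref{mainthm} hold with $4k-4$ in place of $68(k-1)$? Is this true at least for even $A$-paths?
\end{problem}

\section{$A$--$B$-paths}\label{ABsec}

Let $G$ carry a directed labelling, and let $A$ and $B$ be disjoint. Edges inside $A$ or inside $B$ lie on no $A$--$B$-path, so we assume that there are none. An \emph{$A$--$A$-path} is an $(A\cup B)$-path with both ends in~$A$, and $B$--$B$-paths are defined in the same way. Call a set of paths \emph{half-integral} if each vertex lies in at most two of them.

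Theorem~\ref{dirthm}, applied to $A\cup B$, may return non-zero $A$--$A$-paths or $B$--$B$-paths in place of the paths we want. A suitably chosen separator removes most of these.

\begin{lemma}\label{sidelem}
Suppose that $G$ has no half-integral set of $k$ non-zero $A$--$B$-paths. Then there are a set $X$ of at most $3(k-1)$ vertices and a subgraph $G'$ without $k$ disjoint non-zero $A$--$A$-paths such that every $A$--$B$-path that avoids $X$ lies in~$G'$.
\end{lemma}

\begin{proof}
Call a set $\cQ$ of disjoint non-zero $A$--$A$-paths \emph{served} if $G-A$ contains disjoint paths $L_Q$, for $Q\in\cQ$, such that $L_Q$ leads from $B$ to an inner vertex of~$Q$. The path $L_Q$ may cross other members of~$\cQ$. We may assume that it meets $B$ only in its first vertex and $Q$ only in its last.

The graph $Q\cup L_Q$ contains two $A$--$B$-paths. If both had trivial weight, then so would~$Q$. Choosing a non-zero one for each $Q$ gives a half-integral set. Hence every served set has at most $k-1$ members.

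For $Z\subseteq V(G)\sm A$, let $R(Z)$ be the set of vertices that can be reached from $B$ in $G-A-Z$. Consider the pairs $(Z,\cQ)$ such that $\cQ$ is served, $|Z|=|\cQ|$, and no path of $\cQ$ meets $R(Z)$. The pair $(\emptyset,\emptyset)$ is one of them. Choose a pair for which $R=R(Z)$ is minimal. Each path $L_Q$ then contains exactly one vertex of~$Z$, and from that vertex on it avoids~$R$.

Let $E$ be the set of ends of the paths in~$\cQ$. Put $X=Z\cup E$ and $G'=G[R\cup A]-E$. Then $|X|\leq 3(k-1)$, and every $A$--$B$-path that avoids $X$ lies in~$G'$. Suppose that $G'$ contains $k$ disjoint non-zero $A$--$A$-paths $Q_1,\dots,Q_k$. They are disjoint from the paths of~$\cQ$.

Form a digraph on $R\cup Z$ and new vertices $q_1,\dots,q_k$. Direct the edges of $G[R]$ both ways and the edges between $R$ and $Z$ towards~$Z$. Add an arc to $q_i$ from every inner vertex of~$Q_i$. By Menger's theorem there are $n$ disjoint paths from $B$ to $Z\cup\{q_1,\dots,q_k\}$, for some~$n$, and a separator $W$ that consists of one vertex from each.

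Each of the $n$ paths serves a member of $\cQ\cup\{Q_1,\dots,Q_k\}$. A path that ends in $q_i$ serves~$Q_i$. A path that ends in $z\in Z$ can be continued along the path $L_Q$ through~$z$, and serves~$Q$. These $n$ members form a served set, so $n\leq k-1$.

Put $Z'=W\cap V(G)$, and let $\cQ'$ consist of the members served by the paths through~$Z'$. Then $\cQ'$ is served and $|\cQ'|=|Z'|$. As $Z'$ separates $B$ from $Z$ in $G-A$, we have $R(Z')\subseteq R$. Moreover, $R(Z')$ avoids every $Q_i$ with $q_i\notin W$. It follows that $R(Z')$ meets no path of $\cQ'$, so $(Z',\cQ')$ is one of the pairs under consideration. Since $|W|\leq k-1$, some $q_i$ lies outside~$W$. The inner vertices of this $Q_i$ belong to $R\sm R(Z')$, contrary to the minimality of~$R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ABthm}]
Assume that there is no half-integral set of $k$ non-zero $A$--$B$-paths. Apply Lemma~\ref{sidelem} to~$G$, and then to $G'$ with the roles of $A$ and $B$ exchanged. We obtain a set $X$ of at most $6(k-1)$ vertices and a subgraph $G''$ that contains every $A$--$B$-path avoiding~$X$.

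Any set of disjoint non-zero $(A\cup B)$-paths in $G''$ has at most $k-1$ members of each of the three types $A$--$A$, $B$--$B$ and $A$--$B$. By Theorem~\ref{dirthm}, at most $6(k-1)$ vertices meet all non-zero $(A\cup B)$-paths in~$G''$. Together with $X$ they form the desired hitting set.
\end{proof}

One may prefer to let $A$ and $B$ overlap, and to let the paths pass through these sets. That version follows by attaching a new leaf for each element of $A$ and each element of~$B$, by an edge of trivial weight. Theorem~\ref{ABthm} applies to odd $A$--$B$-paths if every edge has label $1\in\mathbb Z_2$. It applies to even ones if we also add $1$ to the label of every edge incident with~$A$.

\begin{thebibliography}{99}

\bibitem{BHJ18}
H.~Bruhn, M.~Heinlein and F.~Joos, \emph{Frames, $A$-paths, and the Erd\H os-P\'osa property}, SIAM J.\ Discrete Math.\ \textbf{32} (2018), 1246--1260.

\bibitem{CGH24}
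V.~Chekan, C.~Geniet, M.~Hatzel, M.~Pilipczuk, M.~Soko{\l}owski, M.\,T.~Seweryn and M.~Witkowski, \emph{Half-integral Erd\H os-P\'osa property for non-null $S$--$T$ paths}, arXiv:2408.16344.

\bibitem{CGGGLS06}
M.~Chudnovsky, J.~Geelen, B.~Gerards, L.~Goddyn, M.~Lohman and P.~Seymour, \emph{Packing non-zero $A$-paths in group-labelled graphs}, Combinatorica \textbf{26} (2006), 521--532.

\bibitem{Gal61}
T.~Gallai, \emph{Maximum-Minimum S\"atze und verallgemeinerte Faktoren von Graphen}, Acta Math.\ Acad.\ Sci.\ Hungar.\ \textbf{12} (1961), 131--173.

\bibitem{GHKKO24}
J.\,P.~Gollin, K.~Hendrey, K.~Kawarabayashi, O.~Kwon and S.~Oum, \emph{A unified half-integral Erd\H os-P\'osa theorem for cycles in graphs labelled by multiple abelian groups}, J.\ London Math.\ Soc.\ \textbf{109} (2024), e12858.

\bibitem{KW20}
S.~Kratsch and M.~Wahlstr\"om, \emph{Representative sets and irrelevant vertices: new tools for kernelization}, J.\ ACM \textbf{67} (2020), Article~16.

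\bibitem{KY26}
O.~Kwon and Y.~Yoo, \emph{Erd\H os-P\'osa property of $A$-paths in unoriented group-labelled graphs}, Combinatorica \textbf{46} (2026), Article~9.

\bibitem{Mar06}
D.~Marx, \emph{Parameterized graph separation problems}, Theoret.\ Comput.\ Sci.\ \textbf{351} (2006), 394--406.

\bibitem{Sim67}
M.~Simonovits, \emph{A new proof and generalizations of a theorem of Erd\H os and P\'osa on graphs without $k+1$ independent circuits}, Acta Math.\ Acad.\ Sci.\ Hungar.\ \textbf{18} (1967), 191--206.

\bibitem{TY23}
R.~Thomas and Y.~Yoo, \emph{Packing cycles in undirected group-labelled graphs}, J.\ Combin.\ Theory Ser.~B \textbf{161} (2023), 228--267.

\bibitem{Wol10}
P.~Wollan, \emph{Packing non-zero $A$-paths in an undirected model of group labeled graphs}, J.\ Combin.\ Theory Ser.~B \textbf{100} (2010), 141--150.

\end{thebibliography}

\appendix
\section{Overview of the bounds}

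The table lists the size of the hitting set in graphs without a packing of $k$ paths.

\bigskip
\noindent
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{4.4cm}p{3.4cm}p{3.3cm}}
\toprule
\bf Paths & \bf Earlier & \bf Here\\
\midrule
non-zero $A$-paths, undirected labelling & $O(k^4)$ \cite{Wol10} & $\leq 68(k-1)$; $\geq 4(k-1)$ for $\mathbb Z_4$\\
$A$-paths of length $\not\equiv d\pmod m$ & $O(k^4)$ \cite{Wol10} & $\leq 68(k-1)$\\
even $A$-paths & between $3k-3$ and $10k$ \cite{BHJ18} & between $4k-4$ and $5k-5$\\
non-zero $A$--$B$-paths, directed labelling, half-integral & a function of $k$ and the finite group \cite{CGH24} & $\leq 12(k-1)$ for every group\\
\bottomrule
\end{tabular}

\end{document}
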